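\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\rint}{\operatorname{relint}}
\newcommand{\opt}{{\circ}}
\newcommand{\req}{{\bullet}}
\newcommand{\ch}[1]{\langle #1\rangle}

\title{Schr\"oder subdivisions, shellability, and star-shaped complexes}
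\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adiprasito and Benedetti showed that every subdivision of a convex polytope becomes shellable after two derived subdivisions. These cut a $d$-simplex into $((d+1)!)^2$ pieces. We prove that the second derived subdivision can be replaced by a fixed rule of exponential size, so that $6^d\,(d+1)!$ pieces suffice. This is optimal up to an exponential factor: every subdivision rule that makes all triangulations of convex polytopes shellable needs at least $13^{-d}\,(d+1)!$ pieces.

Our rule also applies to star-shaped complexes with full-dimensional kernel, to complete fans, and to arbitrary subdivisions of shellable simplicial complexes. For star-shaped complexes with no condition on the kernel, we prove that the first derived subdivision is non-evasive. The previous bound was $d-2$ derived subdivisions.
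\end{abstract}

\paragraph*{\large Convexity}\hspace{-2mm} does not force a triangulation to be shellable, as Rudin's triangulation of the tetrahedron shows \cite{Rudin}. One may therefore ask how much a subdivision $C$ of a convex $d$-polytope has to be refined before it can be shelled. Adiprasito and Benedetti \cite{AB17} proved that the second derived subdivision $\sd^2 C$ is always enough. They also proved that $\sd C$ is enough for $d=3$, and conjectured the same for all~$d$.

Later work has concerned other conclusions and other hypotheses. The complex $\sd C$ is collapsible \cite{AB20}. Some iterated derived subdivision of a triangulated polytope is regular \cite{AI}. Magnard, Skotnica and Tancer \cite{MST} showed that $\sd^2K$ is vertex decomposable if $K$ is pure and all its links, including $K$ itself, become collapsible after removal of facets. To our knowledge, the best published bound for shellability has remained that of \cite{AB17}, in which a $d$-simplex is cut into $((d+1)!)^2=d^{(2+o(1))d}$ pieces.

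We lower the exponent from $2$ to $1$, and show that it cannot be lowered further. The \emph{Schr\"oder subdivision} $\Sch C$ (Definition~\ref{def:sch}) is an iterated stellar subdivision of $\sd C$ that depends only on the face poset of $C$. Like $\sd^2C$, it has one vertex for each nonempty face of $\sd C$. However, it cuts each $d$-simplex of $\sd C$ into only $r_d\le 6^d$ simplices, where $r_d$ is the large Schr\"oder number:
\[
\begin{array}{c|cccccc}
d&2&3&4&5&6&10\\ \hline
r_d&6&22&90&394&1806&1\,037\,718\\
(d+1)!&6&24&120&720&5040&39\,916\,800
\end{array}
\]
We can also relax convexity. A subset of $\R^d$ is \emph{strictly star-shaped} if it is star-shaped with respect to every point of some open ball.

\begin{mainthm}[Corollary~\ref{cor:star}]\label{main:shell}
Let $C$ be a polytopal complex in $\R^d$ whose underlying space is a convex $d$-polytope or, more generally, is strictly star-shaped. Then $\Sch C$ is shellable.
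\end{mainthm}

To say in what sense this is optimal, we consider \emph{subdivision rules}: ways of triangulating all simplices with ordered vertices that are compatible with passing to faces (Definition~\ref{def:rule}). Barycentric, edgewise and Schr\"oder subdivisions are examples.

\begin{mainthm}[Corollary~\ref{cor:optimal}]\label{main:optimal}
Consider the subdivision rules that make every vertex-ordered triangulation of every convex polytope shellable. Let $g(d)$ be the least number of pieces into which such a rule cuts the $d$-simplex. Then
\[13^{-d}\,(d+1)!\ \le\ g(d)\ \le\ 6^d\,(d+1)!.\]
In particular $g(d)=d^{(1+o(1))d}$.
\end{mainthm}

We do not determine the exponential factor. Nor do we claim anything about the shellability of $\sd C$ itself, and for convex complexes of dimension $3$ the result of \cite{AB17} remains the better one. On the other hand, every nontrivial rule that one could apply to $\sd C$ has at least exponential size (Proposition~\ref{prp:exp}).

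Theorem~\ref{main:shell} is deduced from a statement about complete fans, which need not be simplicial or polytopal.

\begin{mainthm}[Theorem~\ref{thm:fan} and Corollary~\ref{cor:sub}]\label{main:fan}
The Schr\"oder subdivision of every complete fan is shellable. So is the Schr\"oder subdivision of every polytopal subdivision of a shellable simplicial complex.
\end{mainthm}

From \cite{AB17,AB20} we take the idea of sweeping a hemisphere by the distance from its pole, and of passing to links at the faces on which this distance has an interior minimum. We do not use the theorems of those papers. The new ingredients are the subdivision itself and an induction over products of hemispheres with simplices.

The word ``strictly'' cannot be dropped from Theorem~\ref{main:shell} (Example~\ref{ex:cone}). Without it, the same sweep gives the following.

\begin{mainthm}[Theorem~\ref{thm:ne}]\label{main:ne}
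If $C$ is any star-shaped polytopal complex in $\R^d$, then $\sd C$ is non-evasive, and hence collapsible.
\end{mainthm}

For $d\ge3$ this was proved in \cite{AB20} with $\sd^{d-2}C$ in place of $\sd C$.

\paragraph*{\large Notation.}
All complexes are finite and all subdivisions are rectilinear. The \emph{carrier} of a face of a subdivision is the smallest original face containing it. The \emph{order complex} $\Delta(P)$ of a poset $P$ consists of its chains, including the empty one. Thus $\sd C$ is the order complex of the poset of nonempty faces of $C$. The \emph{kernel} of $X\subset\R^d$ is the set of points $x\in X$ such that $X$ contains the segment from $x$ to each of its points. So $X$ is star-shaped if its kernel is nonempty, and strictly star-shaped if its kernel has nonempty interior.

A \emph{fan} $\Sigma$ consists of pointed polyhedral cones in a Euclidean space, and is \emph{complete} if its support $|\Sigma|$ is the whole space. We regard $\Sigma$ as a poset with least element $0$, and put $\Sigma_+=\Sigma\setminus\{0\}$. Any choice of vectors $b_\sigma\in\rint\sigma$ realizes $\Delta(\Sigma_+)$ as a simplicial fan, a derived subdivision of $\Sigma$. For $\sigma\ge\tau$, let $\sigma/\tau$ be the orthogonal projection of $\sigma$ to $\tau^\perp$. These cones form a fan $\Sigma/\tau$, which we identify with the poset $\Sigma_{\ge\tau}$. The projection of a vector $p$ to $\tau^\perp$ is denoted by $p_\tau$.

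A triangulation of a pointed cone is \emph{regular} if its facets are the domains of linearity of a convex piecewise linear function. Polytopes are treated through the cones over them. We use two standard facts \cite{DRS}. First, stellar subdivisions preserve regularity, wherever the new vertices are placed; in particular, every derived subdivision of a single cone is regular. Second, for chains $I$ and $G$, the staircase triangulation $\Delta(I\times G)$ of a product of two simplices is regular. Note also that a subcomplex of a regular triangulation is regular if its support is convex and full-dimensional.

\section{Schr\"oder subdivisions and shellability}

We first collect some facts on relative shellings and define the Schr\"oder subdivision. In the second part of this section we shell complete fans, and in the third we deduce Theorem~\ref{main:shell}.

\subsection{Relative shellings and rows}

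\paragraph*{Filtrations.}
A \emph{relative complex} is a set of faces $X=K\setminus K'$, where $K$ is a simplicial complex and $K'$ is a possibly void subcomplex. A subdivision of $K$ induces a subdivision of $X$, formed by the faces whose carrier belongs to $X$. A \emph{filtration} of $X$ is an ordered partition
\[X=X_1\sqcup\dots\sqcup X_m\]
such that every subface in $X$ of a face of $X_i$ lies in $X_1\cup\dots\cup X_i$. Its \emph{pieces} $X_i$ are again relative complexes. Filtrations pull back along inclusion-preserving maps, such as the carrier map.

For $R\subset G$, write $[R;G]=\{\gamma:R\subset\gamma\subset G\}$. We call $X$ \emph{$N$-shellable} if it has a filtration, called a \emph{shelling}, whose pieces are sets $[R;G]$ with $|G|=N$. For a simplicial complex this is the usual shellability in dimension $N-1$. The void set is $N$-shellable for every $N$.

If all pieces of a filtration of $X$ are $N$-shellable, then so is $X$. The join of an $N$-shellable and an $N'$-shellable relative complex is $(N+N')$-shellable, in the lexicographic order. In a shelling of a simplicial complex that is a cone with apex $v$, no set $R$ contains $v$, because $G\setminus\{v\}$ lies in no facet other than $G$. For a vertex $v$ we put $\bar v=\{\varnothing,\{v\}\}$ and $\dot v=\{\{v\}\}$.

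The next lemma is a form of the line shellings of Bruggesser and Mani \cite{BM}.

\begin{lemma}\label{lem:line}
Let $T$ be a regular triangulation of a pointed $N$-dimensional cone $Q\subset\R^N$, and let $q\in\R^N$ lie on no facet hyperplane of $Q$. Let $T_q$ be the set of faces $\gamma\in T$ such that $u+\varepsilon q\in Q$ for $u\in\rint\gamma$ and small $\varepsilon>0$. Then $T_q$ is $N$-shellable.

In particular, $T$ and the set of its interior faces are $N$-shellable. The shelling of $T$ can be chosen to begin with the star of any given vertex.
\end{lemma}

\begin{proof}
We may perturb $q$ to be generic. Write the convex function as $\max_G f_G$, with one linear function for each facet $G$, and order the facets by decreasing $f_G(q)$. Let $\gamma\in T_q$ and $u\in\rint\gamma$. The functions $f_G$ with $G\supset\gamma$ agree at $u$. So the first facet containing $\gamma$ is the one that maximizes $f_G(u+\varepsilon q)$, that is, the one containing $u+\varepsilon q$. Hence the faces of $T_q$ whose first facet is $G$ form the set $[R;G]$, where $R$ consists of the vertices of $G$ with negative coefficient in the expansion of $q$.

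For $q$ interior to $Q$ we obtain $T$, and for $-q$ interior to $Q$ we obtain the interior faces. If $q$ is interior and close to a vertex, the facets containing that vertex come first.
\end{proof}

\begin{lemma}\label{lem:basic}
\begin{compactenum}[\rm (a)]
\item An iterated stellar subdivision of an $N$-shellable relative complex is $N$-shellable.
\item Let $I$ and $G$ be nonempty chains, and let $R\subsetneq G$. The chains of $I\times G$ whose projection to $G$ contains $R$ form an $(|I|+|G|-1)$-shellable relative complex.
\end{compactenum}
\end{lemma}

\begin{proof}
For (a), it suffices to treat one piece $[R;G]$. Apply Lemma~\ref{lem:line} to the orthant $\R_{\ge0}^G$, with $q$ negative on $R$ and positive elsewhere. For (b), apply it to the staircase triangulation of the cone $\{(s,t)\in\R^I_{\ge0}\times\R^G_{\ge0}:\sum s_i=\sum t_g\}$. Take $q=(s,t)$ with both sums equal to $1$, negative in the coordinates $t_g$ for $g\in R$, and positive in all others.
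\end{proof}

\paragraph*{The Schr\"oder subdivision.}
Let $\Int P$ be the set of intervals $[x,y]$, $x\le y$, of a finite poset $P$, ordered by inclusion. Then $\Delta(\Int P)$ is Walker's \emph{interval subdivision} of $\Delta(P)$ \cite{Walker}. It arises by stellar subdivision of all edges $x<y$, larger intervals first; the vertex $[x,x]$ is $x$, and $[x,y]$ lies on the edge $xy$.

The \emph{row} of $x\in P$ is the subcomplex induced on the vertices $[x,y]$ with $y>x$. It is a copy of $\Delta(P_{>x})$. Different rows are disjoint, and every face is a join of faces of rows and at most one vertex $[x,x]$. So the rows can be subdivided independently, and the subdivisions extended by joins.

\begin{definition}\label{def:sch}
Put $\Sch(\varnothing)=\{\varnothing\}$. For a nonempty poset $P$, the complex $\Sch(P)$ is obtained from $\Delta(\Int P)$ by replacing the row of each $x\in P$ with its subdivision $\Sch(P_{>x})$. The \emph{Schr\"oder subdivision} $\Sch C$ of a polytopal complex $C$ is $\Sch(P)$ for the poset $P$ of nonempty faces of $C$. That of a fan $\Sigma$ is $\Sch(\Sigma_+)$.
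\end{definition}

By induction, $\Sch(P)$ is an iterated stellar subdivision of $\Delta(P)$, with exactly one vertex in the relative interior of each nonempty face. For every subposet $P'$ it restricts to $\Sch(P')$ on $\Delta(P')$.

\paragraph*{Products with simplices.}
Let $\Pi_k(P)$ be the order complex of the product poset $\{0,\dots,k\}\times P$. Its faces are the sequences $(c_0,\dots,c_k)$ of possibly empty chains of $P$ such that $x\le y$ whenever $x\in c_i$, $y\in c_j$ and $i<j$. The \emph{support} of such a face is the chain $c_0\cup\dots\cup c_k$. We call the copy of $\Delta(P)$ on $\{i\}\times P$ \emph{row $i$}. Unless stated otherwise, we \emph{subdivide} $\Pi_k(P)$ by replacing each row with $\Sch(P)$.

\begin{lemma}\label{lem:unfold}
\begin{compactenum}[\rm (a)]
\item Let $Q$ be obtained by placing a chain $a_1>\dots>a_k$ below all of $P$. The subcomplex of $\Delta(\Int Q)$ induced on the intervals with upper end in $P$ is $\Pi_k(P)$, with row $0$ replaced by $\Delta(\Int P)$. On it, $\Sch(Q)$ restricts to the subdivided $\Pi_k(P)$.
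\item Let $Q$ be obtained by adding a least element $0$ to $P$. Then $\Sch(Q)$ is the union of the subdivided $\Pi_1(P)$ and the cone with apex $[0,0]$ over its row $1$. The carrier in $\Delta(Q)$ of a face $(c_0,c_1)$ of $\Pi_1(P)$ is $\{0\}\cup c_0\cup c_1$ if $c_1\neq\varnothing$, and $c_0$ otherwise.
\end{compactenum}
\end{lemma}

\begin{proof}
Identify $[a_i,y]$ with the vertex $(i,y)$. For $x\le y$ in $P$ we have $[x,y]\subset[a_i,y']$ if and only if $y\le y'$. This gives the first claim of (a). The second holds because subdividing the rows of $\Delta(\Int P)$ produces $\Sch(P)$. Part (b) is the case $k=1$, with the one remaining vertex $[0,0]$ added.
\end{proof}

Let $r_d$ be the number of facets of $\Sch(P)$ for a chain $P$ with $d+1$ elements. By part (b),
\[r_0=1,\qquad r_d=r_{d-1}+\sum_{i+j=d-1}r_ir_j,\]
so the $r_d$ are the large Schr\"oder numbers. They satisfy $(d+1)r_d=3(2d-1)r_{d-1}-(d-2)r_{d-2}$ for $d\ge2$, cf.\ \cite{FZ}. Hence $r_d\le 6r_{d-1}$. It follows that $r_d\le6^d$, and that $r_d<(d+1)!$ for all $d\ge3$.

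\subsection{Shellability of complete fans}

Let $\Sigma$ be a complete fan in a Euclidean space of dimension $n\ge0$. A vector $p$ is \emph{generic} if it is orthogonal to no ray of any of the fans $\Sigma/\tau$. Generic vectors are dense. If $p$ is generic for $\Sigma$, then $p_\tau$ is generic for $\Sigma/\tau$, and we always equip $\Sigma/\tau$ with this vector.

A generic $p$ lies in no hyperplane spanned by a cone of $\Sigma$. So for every $\rho\in\Sigma$ there is a unique maximal cone $F_p(\rho)$ that contains $u+\varepsilon p$ for $u\in\rint\rho$ and small $\varepsilon>0$. This is the usual half-open decomposition of a fan, cf.\ \cite{KS}. It commutes with passing to $\Sigma/\tau$.

For a face $\gamma$ of $\Pi_k(\Sigma)$, let $\tp\gamma$ be the largest cone in its support, with $\tp\varnothing=0$. A face of a subdivision has the top of its carrier. A shelling is \emph{adapted} to $p$ if
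\[F_p(\tp\gamma)=\tp G\qquad\text{for every piece $[R;G]$ and every }\gamma\in[R;G].\]
A relative complex in $\Pi_k(\Sigma)$ is \emph{$N$-good} if its subdivision has an adapted shelling whose facets have $N$ vertices. If all pieces of a filtration are $N$-good, then so is their union.

\begin{theorem}\label{thm:fan}
For every complete fan $\Sigma$ and every generic $p$, the complex $\Sch(\Sigma_+)$ has a shelling adapted to $p$.
\end{theorem}

The proof has three steps.
\begin{compactitem}[$\circ$]
\item Inside a single cone, all complexes that we meet are regular, and line shellings apply.
\item Most products with half-open simplices split into joins of such a local complex with a cone over a link. They are good by induction.
\item We sweep the fan by the distance from $p$. Each step adds products of this kind and one exceptional piece, which is reduced to a hemisphere of a link.
\end{compactitem}

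\paragraph*{Inside one cone.}
Put
\[U=U(\Sigma,p)=\{\sigma\in\Sigma:\ p\cdot u>0\text{ for some }u\in\sigma\},\qquad D=\Sigma_+\setminus U.\]
The set $U$ is closed upwards. By genericity, $p$ is negative on all nonzero vectors of the cones in $D$.

For $M\subset\Sigma$, let $\ch M$ be the set of nonempty chains of $\Sigma$ whose least element lies in $M$. We write $\ch\rho$ for $\ch{\{\rho\}}$. Let $\Phi$ be the set of nonempty faces of $\Delta(\Int\Sigma_+)$ whose smallest interval has its upper end in $D$. For a set $X$ of faces, $X^{=\rho}$ and $X^{\le\rho}$ denote the faces of $X$ with top equal to $\rho$ and at most $\rho$, respectively.

We shall need five sets $M$, which we call \emph{basic}:
\[U,\qquad D,\qquad \Sigma_+,\qquad \{0\},\qquad \{0\}\cup D.\]
We put $\epsilon(M)=1$ if $0\in M$, and $\epsilon(M)=0$ otherwise.

\begin{lemma}\label{lem:local}
Let $\rho\in\Sigma$.
\begin{compactenum}[\rm (a)]
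\item If $\rho\in U$, then $\Delta(U_{\le\rho})$ is $(\dim\rho)$-shellable, beginning with the star of any given vertex.
\item For every basic $M$, the relative complex $\ch M^{=\rho}$ is $(\dim\rho+\epsilon(M))$-shellable.
\item The relative complex $\Phi^{=\rho}$ is $(\dim\rho)$-shellable.
\end{compactenum}
\end{lemma}

\begin{proof}
The case $\rho=0$ is trivial, so let $\rho\ne0$. Put $\rho^\pm=\{u\in\rho:\pm\, p\cdot u\ge0\}$. Each of these two cones is either $0$ or of the same dimension as $\rho$.

Choose the derived subdivision so that
\begin{equation}\label{eq:split}
b_\sigma\in p^\perp\quad\text{whenever $\sigma$ has rays on both sides of }p^\perp.
\end{equation}
Then $p\cdot b_\sigma<0$ exactly for $\sigma\in D$, and no chain has vertices strictly on both sides of $p^\perp$. So $\rho^+$ and $\rho^-$ are subcomplexes of a regular triangulation of $\rho$. The first is $\Delta(U_{\le\rho})$. If $\rho^-\neq0$, then $\ch D^{=\rho}$ is the set of interior faces of the second; otherwise it is void. Lemma~\ref{lem:line} gives (a), and (b) for $M=D$. Adding the apex $\rho$ to each set $R$ in a shelling of $\Delta(U_{\le\rho})$ gives (b) for $M=U$. The other three cases follow from the filtrations
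\[
\ch{\Sigma_+}^{=\rho}=\ch U^{=\rho}\sqcup\ch D^{=\rho},\qquad
\ch 0^{=\rho}=\dot0*\ch{\Sigma_+}^{=\rho},\qquad
\ch{\{0\}\cup D}^{=\rho}=\big(\dot0*\ch U^{=\rho}\big)\sqcup\big(\bar0*\ch D^{=\rho}\big).
\]

For (c), choose instead $p\cdot b_\sigma>0$ for all $\sigma\in U$. Place the vertex $[x,y]$ of the interval subdivision on $p^\perp$ whenever $x\in D$ and $y\in U$. Then $[x,y]$ is on the negative side if and only if $y\in D$, and on the positive side if and only if $x\in U$. Two nested intervals are never on opposite sides, since $U$ is closed upwards. So $\rho^-$ is again a subcomplex of a regular triangulation of $\rho$. A face belongs to $\Phi^{=\rho}$ exactly if it is interior to $\rho$ and has a negative vertex. Hence $\Phi^{=\rho}$ is void or is the set of interior faces of $\rho^-$, and Lemma~\ref{lem:line} applies.
\end{proof}

\paragraph*{Products with half-open simplices.}
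Let $w=w_0\cdots w_k$ be a word in the letters $\opt$ and $\req$. For a relative complex $X\subset\Delta(\Sigma)$, let $X[w]$ be the set of faces $(c_0,\dots,c_k)$ of $\Pi_k(\Sigma)$ that have support in $X$ and satisfy $c_i\neq\varnothing$ whenever $w_i=\req$. So $\req$ marks the rows that must be used, and $\opt$ those that may be empty. If $w_0=\req$, we define $\Phi[w]$ likewise: row $0$ is replaced by its interval subdivision, the part of the face in that row must belong to $\Phi$, and the rows marked $\req$ must be used.

We say that $\Sigma$ has the \emph{cone property} if $\Delta(\Sigma)$ and $\ch0$ are $(n+1)$-good. This is trivially so for $n=0$.

\begin{lemma}\label{lem:layer}
Assume that $\Sigma/\rho$ has the cone property for all $\rho\ne0$. Let $w$ be a word with $k+1$ letters that either begins with $\req\opt$, or begins with $\opt$ and contains a $\req$.
\begin{compactenum}[\rm (a)]
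\item Let $M$ be basic. If $0\in M$, assume that $\Sigma$ has the cone property as well. Then $\ch M[w]$ is $(n+k+\epsilon(M))$-good. This remains true if row $0$ carries any other iterated stellar subdivision.
\item If $w$ begins with $\req\opt$, then $\Phi[w]$ is $(n+k)$-good.
\end{compactenum}
\end{lemma}

\begin{proof}
Call a relative complex $Z$ with at least two rows \emph{$e$-layered} if $\varnothing\notin Z$ and $Z$ has a filtration into pieces of the forms
\[Y*\Delta(\Sigma_{\ge\rho})\qquad\text{and}\qquad Y*\ch\rho.\]
Here the second factor lies in the last row, while $Y$ lies in the other rows and is $(e+\dim\rho)$-shellable. In a piece of the first form, we also require all faces of $Y$ to have top $\rho$.

\smallskip\noindent\emph{Layered complexes are good.}
Suppose that $\Sigma/\rho$ has the cone property for every $\rho$ that occurs in a nonvoid piece. By Lemma~\ref{lem:basic}(a), $Y$ stays shellable when its rows are subdivided. The subdivided second factor has a shelling adapted to $p_\rho$, whose facets have $n-\dim\rho+1$ vertices. The top of a face of the piece is the top, in $\Sigma/\rho$, of its part in the last row. So the join of the two shellings is adapted, and $Z$ is $(e+n+1)$-good.

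\smallskip\noindent\emph{Appending a row.}
For a relative complex $Z$ with $\varnothing\notin Z$, let $Z\opt$ be the set of pairs $(\gamma,c)$ with $\gamma\in Z$ and $c\in\Delta(\Sigma_{\ge\tp\gamma})$. Let $Z\req$ be the subset where $c\ne\varnothing$. Filter $Z\opt$ by $\sigma=\tp\gamma$, in order of increasing dimension, and filter $Z\req$ by $\sigma=\min c$, in order of decreasing dimension. This gives
\begin{equation}\label{eq:append}
Z\opt=\bigsqcup_\sigma\, Z^{=\sigma}*\Delta(\Sigma_{\ge\sigma}),\qquad
Z\req=\bigsqcup_\sigma\, Z^{\le\sigma}*\ch\sigma .
\end{equation}
Suppose that $Z$ is $e$-layered, and restrict its filtration to $Z^{=\sigma}$ or to $Z^{\le\sigma}$. Each nonvoid piece is the join of some $Y$ with the set of chains in $[\rho,\sigma]$ that contain a prescribed subset of $\{\rho,\sigma\}$. This set of chains is $(\dim\sigma-\dim\rho+1)$-shellable. That is clear for $\rho=\sigma$. For $\rho<\sigma$ it holds because the order complex of the open interval $(\rho,\sigma)$ is shellable, by Lemma~\ref{lem:line} applied to a derived subdivision of $\sigma/\rho$. So $Z^{=\sigma}$ and $Z^{\le\sigma}$ are $(e+1+\dim\sigma)$-shellable. By \eqref{eq:append}, both $Z\opt$ and $Z\req$ are $(e+1)$-layered.

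\smallskip\noindent\emph{The first rows.}
By \eqref{eq:append} and Lemma~\ref{lem:local}, $\ch M[\req\opt]$ is $\epsilon(M)$-layered and $\Phi[\req\opt]$ is $0$-layered. Next, let $j\ge1$, and filter $\ch M[\opt^j\req]$ by $\rho=\min c_j$, in order of decreasing dimension. The pieces are $Y_\rho*\ch\rho$, where $Y_\rho$ consists of the faces of $\Pi_{j-1}(\Sigma_{\le\rho})$ whose support $c$ satisfies $c\cup\{\rho\}\in\ch M$. Pull back a shelling of $\ch M^{=\rho}$ to $Y_\rho$ along $c\mapsto c\cup\{\rho\}$. The piece over $[R;G]$ consists of the chains of $\{0,\dots,j-1\}\times G$ whose projection contains $R\setminus\{\rho\}$, which is a proper subset of $G$. By Lemma~\ref{lem:basic}(b), $\ch M[\opt^j\req]$ is $(j-1+\epsilon(M))$-layered.

\smallskip
The word $w$ begins with $\req\opt$ or with some $\opt^j\req$. These initial rows already contain the least element of the support, so the remaining rows are appended as in \eqref{eq:append}. Thus $\ch M[w]$ is $(k-1+\epsilon(M))$-layered, and $\Phi[w]$ is $(k-1)$-layered. The cone $\rho=0$ can occur only in case (a) with $0\in M$. Both claims follow.
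\end{proof}

\paragraph*{The sweep.}
The next lemma holds for any fan and any vector $p$; it needs neither completeness nor genericity. Let $m(\sigma)$ be the point of $\sigma$ nearest to $p$, let $\delta(\sigma)=\|p-m(\sigma)\|$, and let $\mu(\sigma)$ be the face of $\sigma$ that has $m(\sigma)$ in its relative interior. A cone $\tau\in U$ is \emph{critical} if $\mu(\tau)=\tau$.

\begin{lemma}\label{lem:near}
\begin{compactenum}[\rm (a)]
\item If $\sigma\in U$, then $\mu(\sigma)$ is critical, and $\delta(\mu(\sigma))=\delta(\sigma)$.
\item If $\sigma\le\sigma'$, then $\mu(\sigma')=\mu(\sigma)$ or $\delta(\sigma')<\delta(\sigma)$.
\item Let $\tau$ be critical. Then $\delta(\tau)=\|p_\tau\|$. For $\sigma\ge\tau$, we have $\mu(\sigma)=\tau$ if and only if $\sigma/\tau\notin U(\Sigma/\tau,p_\tau)$.
\end{compactenum}
\end{lemma}

\begin{proof}
A cone belongs to $U$ if and only if its nearest point is not the origin, which gives (a). Part (b) follows from the uniqueness of nearest points in convex sets. If $\tau$ is critical, then $p-m(\tau)=p_\tau$. So $m(\tau)$ is the nearest point of $\sigma$ if and only if $p_\tau\cdot u\le0$ for all $u\in\sigma$.
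\end{proof}

For $k\ge0$, let $J_k$ be the relative complex $\ch{\{0\}\cup D}[\opt^{k+1}]$, subdivided as usual. Let $H_k$ be the same relative complex, except that row $0$ is subdivided as the cone with apex $0$ over $\Sch(\Sigma_+)$. Theorem~\ref{thm:fan} is contained in part (II) of the following statement.

\begin{prp}\label{prp:main}
Let $\Sigma$ be a complete fan of dimension $n\ge1$, let $p$ be generic, and let $k\ge0$. Then
\begin{compactenum}[\rm (I)]
\item $\Pi_k(U)$ is $(n+k)$-good,
\item $\ch D$ and $\Delta(\Sigma_+)$ are $n$-good,
\item $\Sigma$ has the cone property, and
\item $H_k$ and $J_k$ are $(n+k+1)$-good.
\end{compactenum}
\end{prp}

\begin{proof}
We use induction on $n$. Assume all four claims in dimensions $1,\dots,n-1$, for all $k$. Recall that the cone property also holds in dimension $0$.

\paragraph*{Proof of (I).}
Let $Q$ be obtained by placing a chain with $k$ elements below $U$. By Lemma~\ref{lem:unfold}(a), we may work with the complex $Z$ of chains of intervals of $Q$ with upper ends in $U$, subdivided as in $\Sch(Q)$. The top of a face is its largest upper end. For a nonempty face $\gamma$, let $y(\gamma)$ be its smallest upper end, and let $\lambda(\gamma)\in\Delta(Q)$ be the set of its lower ends.

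List the critical cones $\tau_1,\tau_2,\dots$ by weakly increasing $\delta$. Then $\tau_1=F_p(0)$, and by Lemma~\ref{lem:near}(c) no other critical cone is maximal. Let $Z_\tau$ be the set of faces $\gamma$ with $\mu(y(\gamma))=\tau$, and assign the empty face to $Z_{\tau_1}$. Passing to a subface can only increase $y$. So by Lemma~\ref{lem:near}(a,b),
\[Z=Z_{\tau_1}\sqcup Z_{\tau_2}\sqcup\cdots\]
is a filtration. We show that each piece is $(n+k)$-good.

For $z\in U$, the complex $\Delta(Q_{\le z})$ is the join of a simplex with $\Delta(U_{\le z})$. By Lemma~\ref{lem:local}(a) it is $(k+\dim z)$-shellable, beginning with the star of any given element of $U_{\le z}$. Let $[R;G]$ be a piece of such a shelling, and write $G=\{z=g_0>g_1>\dots>g_j\}$. We associate with it the word $w(R,G)$, of length $k+\dim z$, that has $\req$ in position $i$ exactly if $g_i\in R$. This word begins with $\opt$, because $z$ is an apex. A face $\gamma$ with $\lambda(\gamma)\subset G$ will be written as $(c_0,\dots,c_j)$, where $c_i$ is the set of upper ends of its intervals with lower end $g_i$.

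In $Z_{\tau_1}$ all upper ends equal $\tau_1$. So this piece is a copy of $\Delta(Q_{\le\tau_1})$ and is not subdivided further. Any shelling of it is adapted.

Now let $\tau\neq\tau_1$ be critical. We filter $Z_\tau$ into three parts, in the following order:
\begin{compactenum}[(1)]
\item the faces for which all elements of $\lambda(\gamma)$ are at most $\tau$;
\item the other faces for which all elements of $\lambda(\gamma)$ are comparable with $\tau$;
\item the remaining faces.
\end{compactenum}
By Lemma~\ref{lem:near}(c), a face lies in $Z_\tau$ exactly if $y(\gamma)\ge\tau$ and $y(\gamma)$ belongs to the set $\{0\}\cup D$ of the fan $\Sigma/\tau$.

\smallskip\noindent\emph{Part (1).}
Pull back a shelling of $\Delta(Q_{\le\tau})$ along $\lambda$. The piece over $[R;G]$ is $\ch{\{0\}\cup D}[w(R,G)]$, formed in the fan $\Sigma/\tau$. Its row $0$ is subdivided as a cone with apex $[\tau,\tau]$, and the other rows are subdivided as usual. If $R=\varnothing$, this is the complex $H_{k+\dim\tau-1}$ of $\Sigma/\tau$, which is good by (IV). Otherwise it is good by Lemma~\ref{lem:layer}(a). In both cases the facets have $(n-\dim\tau)+(k+\dim\tau)=n+k$ vertices.

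\smallskip\noindent\emph{Part (2).}
The intervals of $\gamma$ with lower end greater than $\tau$ form a nonempty face of $\Delta(\Int\Sigma_{>\tau})$. The condition $\gamma\in Z_\tau$ says that this face belongs to the complex $\Phi$ of $\Sigma/\tau$. Pull back a shelling of $\Delta(Q_{\le\tau})$ along $\gamma\mapsto\lambda(\gamma)\cap Q_{\le\tau}$. The piece over $[R;G]$ is $\Phi[\req\,w(R,G)]$, formed in $\Sigma/\tau$. The word begins with $\req\opt$, so the piece is $(n+k)$-good by Lemma~\ref{lem:layer}(b).

\smallskip\noindent\emph{Part (3).}
Filter by $z=y(\gamma)$, in order of decreasing dimension. Here $z$ runs through the cones $z>\tau$ with $\mu(z)=\tau$. For fixed $z$, the chain $\lambda(\gamma)$ runs through the faces of $\Delta(Q_{\le z})$ outside the star of $\tau$. Take a shelling of $\Delta(Q_{\le z})$ that begins with this star, and pull back its remaining pieces $[R;G]$. All of them have $R\ne\varnothing$. The piece over $[R;G]$ is $\ch0[w(R,G)]$, formed in $\Sigma/z$, with row $0$ subdivided as a cone. It is $(n+k)$-good by Lemma~\ref{lem:layer}(a).

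\paragraph*{Proof of (II).}
As in \cite{AB17}, we reverse a shelling of the opposite hemisphere. Choose the derived subdivision as in \eqref{eq:split}. Then $B=\Sch(U(\Sigma,-p))$ triangulates the halfspace $\{u:p\cdot u\le0\}$, and its interior faces form the subdivision of $\ch D$. By (I) for $-p$ and $k=0$, the ball $B$ has a shelling $[R_1;G_1],\dots,[R_t;G_t]$ adapted to $-p$.

For a face $\gamma$ of $B$, the facets $G_i\supset\gamma$ induce a shelling of the link of $\gamma$. In it, $G_i\setminus\gamma$ is attached along its whole boundary exactly if $G_i\setminus R_i\subset\gamma$. If $\gamma$ is not interior, the link is a ball, and there is no such $i$. If $\gamma$ is interior, the link is a sphere, and only the last facet containing $\gamma$ has this property. Hence the sets $[G_i\setminus R_i;G_i]$, in reverse order, form a shelling of the interior of $B$.

We check that this shelling is adapted to $p$. Let $\gamma$ be interior and put $F=F_p(\tp\gamma)$. Some facet of $B$ contains $\gamma$ and has top $F$; let $G_i$ be the last such facet. We must show that $G_i\setminus R_i\subset\gamma$. Suppose that $v\in G_i\setminus(R_i\cup\gamma)$. The ridge $G_i\setminus\{v\}$ is interior and belongs to $[R_i;G_i]$, so its other facet comes after $G_i$. By the choice of $i$, that facet has a top $F'\ne F$. So the top of the ridge is the common wall $\omega$ of $F$ and $F'$. Since $\omega\ge\tp\gamma$, the vector $p$ points from $\omega$ into $F$, and therefore $F_{-p}(\omega)=F'$. But the original shelling is adapted to $-p$, which gives $F_{-p}(\omega)=F$, a contradiction.

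Thus $\ch D$ is $n$-good. By (I) and the filtration $\Delta(\Sigma_+)=\Delta(U)\sqcup\ch D$, so is $\Delta(\Sigma_+)$.

\paragraph*{Proof of (III).}
Apply Lemma~\ref{lem:unfold}(b) with $P=\Sigma_+$, and let $v=[0,0]$. The subdivisions of $\Delta(\Sigma)$ and of $\ch0$ are filtered by the subdivisions of
\[\big(\bar v*\Delta(\Sigma_+)\big)\sqcup\ch{\Sigma_+}[\req\opt]
\qquad\text{and}\qquad
\ch{\Sigma_+}[\opt\req]\sqcup\big(\dot v*\Delta(\Sigma_+)\big),\]
respectively, where $\Delta(\Sigma_+)$ is row $1$. Adding $v$ to a face does not change its top. So all four pieces are $(n+1)$-good, by (II) and Lemma~\ref{lem:layer}(a).

\paragraph*{Proof of (IV).}
We treat $H_0,J_0,H_1,J_1,\dots$ in this order. Let $v$ be the vertex $0$ of row $0$; it is an apex of $\Pi_k(\Sigma)$. For a face $\gamma$ of $H_k$ there are three cases. Either $\gamma\setminus\{v\}$ has support in $\Delta(U)$, which forces $v\in\gamma$; or it does not, and it avoids row $0$; or it does not, and it uses row $0$. This gives the filtration
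\[H_k=\big(\dot v*\Pi_k(U)\big)\ \sqcup\ \big(\bar v*J_{k-1}\big)\ \sqcup\ \big(\bar v*\ch D[\req\opt^k]\big).\]
Here $J_{k-1}$ occupies rows $1,\dots,k$, and is void for $k=0$. The first piece is good by (I), and the second by induction on $k$. The third is good by (II) if $k=0$, and by Lemma~\ref{lem:layer}(a) if $k\ge1$. In each piece the facets have $n+k+1$ vertices.

For $J_k$, apply Lemma~\ref{lem:unfold}(b) to row $0$. This row splits into two, which we number $-1$ and $0$. The faces become sequences $(c_{-1},c_0,\dots,c_k)$ with $0\notin c_{-1}$, and the new row $0$ is subdivided as a cone. By the description of carriers in that lemma, such a face lies over $J_k$ if and only if $c_0\ne\varnothing$ or its support is not in $\Delta(U)$. Take first the faces with support in $\Delta(U)$, then the other faces with $c_{-1}=\varnothing$, and then the rest. This gives the filtration
\[J_k=\ch U[\opt\req\opt^k]\ \sqcup\ H_k\ \sqcup\ \ch D[\req\opt^{k+1}].\]
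The middle piece has just been treated. The outer ones are $(n+k+1)$-good by Lemma~\ref{lem:layer}(a).
\end{proof}

\subsection{Consequences for convex and star-shaped complexes}

Adapted shellings can be restricted. If $\mathcal F$ is any set of maximal cones of $\Sigma$, then the faces $\gamma$ of $\Sch(\Sigma_+)$ with $F_p(\tp\gamma)\in\mathcal F$ form a union of pieces of the shelling in Theorem~\ref{thm:fan}. To use this, we embed the given complex in a complete fan.

\begin{lemma}\label{lem:complete}
Let $C$ be a strictly star-shaped polytopal complex in $\R^d$. Then the fan $\widehat C$ of the cones $\widehat\sigma$ over $\sigma\times\{1\}$, for $\sigma\in C$, is a subfan of a complete fan in $\R^{d+1}$.
\end{lemma}

\begin{proof}
Assume that the origin is interior to the kernel, and let $e=(0,\dots,0,1)$. For $y\in|C|$ and $0\le t<1$, the point $ty$ is interior to $|C|$. So every ray from the origin meets $\partial C$ exactly once. Consequently, projection along $e$ maps the cones $\widehat\sigma$ with $\sigma\in\partial C$ bijectively onto a complete fan in $\R^d$. Their union is the graph of a function whose epigraph is $|\widehat C|$. Adding the cones $\widehat\sigma+\R_{\ge0}(-e)$, for all faces $\sigma$ of $\partial C$ including the empty one, gives a complete fan.
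\end{proof}

\begin{cor}\label{cor:star}
If $C$ is a strictly star-shaped polytopal complex in $\R^d$, then $\Sch C$ is shellable.
\end{cor}

\begin{proof}
Complete $\widehat C$ to a fan $\Sigma$, and choose a generic $p$ in the cone over the kernel. Then $u+\varepsilon p\in|\widehat C|$ for all $u\in|\widehat C|$. So a cone $\rho\in\Sigma$ belongs to $\widehat C$ if and only if $F_p(\rho)$ does. Hence the shelling of Theorem~\ref{thm:fan} restricts to a shelling of $\Sch C$.
\end{proof}

\begin{cor}\label{cor:sub}
If $C$ is a polytopal subdivision of a shellable simplicial complex $K$, then $\Sch C$ is shellable.
\end{cor}

\begin{proof}
Pull back a shelling of $K$ to $\Sch C$ along the carrier map, and consider the piece over $[R;G]$. Identify the cone over $G$ with the orthant $\R^G_{\ge0}$. By Lemma~\ref{lem:complete}, its subdivision by $C$ extends to a complete fan. Choose a generic $p$ that is negative on $R$ and positive on $G\setminus R$. Then $F_p(\rho)$ lies in the orthant if and only if $\rho$ lies in the orthant and has carrier in $[R;G]$. So the piece is $|G|$-shellable by Theorem~\ref{thm:fan}.
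\end{proof}

\section{Lower bounds and non-evasiveness}

We now examine the limits of Theorem~\ref{main:shell}, first for the size of the subdivision and then for the hypothesis on the kernel.

\subsection{The size of a subdivision rule}

Let $\Delta^I$ denote the standard simplex with vertex set $I$.

\begin{definition}\label{def:rule}
A \emph{subdivision rule} $T$ assigns to each finite totally ordered set $I$ a triangulation $T(I)$ of $\Delta^I$, so that every order-preserving injection $J\to I$ maps $T(J)$ onto a subcomplex of $T(I)$. If $C$ is a simplicial complex with totally ordered vertices, then applying the rule to all faces gives a subdivision $T(C)$.
\end{definition}

The Schr\"oder subdivision of simplicial complexes, realized with barycenters and midpoints, is such a rule. It does not depend on the order of the vertices, and it cuts the $d$-simplex into $r_d\,(d+1)!$ pieces.

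\begin{theorem}\label{thm:lower}
Let $T$ be a subdivision rule such that $T(C)$ is shellable for every vertex-ordered triangulation $C$ of a simplex of dimension at most $d$. Then $T$ cuts the $d$-simplex into at least $13^{-d}\,(d+1)!$ pieces.
\end{theorem}

\begin{proof}
Let $|I|=d+1$, and let $G$ be a facet of $T(I)$. Call $J\subset I$ \emph{full} for $G$ if exactly $|J|$ vertices of $G$ lie in $\Delta^J$. Every facet of $T(J)$ is contained in a facet of $T(J\cup\{b\})$. So each of the $(d+1)!$ maximal chains of subsets of $I$ consists of sets that are all full for one facet $G$. We claim that if $J$ is full for $G$, then $J\cup\{b\}$ is full for at most $13$ elements $b\notin J$. As the last step of a chain is forced, each facet then accounts for at most $13^d$ chains, and the theorem follows.

Suppose that $B$ is a set of $14$ such elements. Let $\alpha$ be the face of $G$ in $\Delta^J$. For $b\in B$, let $u_b$ be the vertex of $G$ in $\Delta^{J\cup\{b\}}\setminus\Delta^J$. For every $B'\subset B$, the set $\alpha\cup\{u_b:b\in B'\}$ is a facet of $T(J\cup B')$, and it is the only facet containing $\alpha$. Indeed, forgetting the coordinates in $J$ sends $u_b$ to a positive multiple of the $b$-th unit vector. So this facet contains a neighborhood in $\Delta^{J\cup B'}$ of every relative interior point of $\alpha$; if $J=\varnothing$, it is the whole simplex.

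Rudin's non-shellable triangulation $\mathcal R$ of the tetrahedron has $14$ vertices \cite{Rudin}. Label them by $B$. Then $C=\Delta^J*\mathcal R$ triangulates a simplex of dimension $|J|+3\le d$. Order its vertices as in $I$. By the previous paragraph, the link of $\alpha$ in $T(C)$ is isomorphic to $\mathcal R$. This is a contradiction, because links in shellable complexes are shellable.
\end{proof}

Together with Corollary~\ref{cor:star}, this proves Theorem~\ref{main:optimal}.

\begin{cor}\label{cor:optimal}
We have $13^{-d}\,(d+1)!\le g(d)\le r_d\,(d+1)!\le 6^d\,(d+1)!$.\qed
\end{cor}

The factor $r_d$ comes from a rule applied to the simplices of $\sd C$, with their vertices ordered by dimension. No nontrivial rule can make this factor subexponential.

\begin{prp}\label{prp:exp}
Suppose that a subdivision rule $T$ cuts the simplex with $j$ vertices into more than one piece. Then $T(I)$ has at least $2^{(|I|-j+1)/2}$ facets.
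\end{prp}

\begin{proof}
For each new vertex of $T(I)$, fix two vertices of its carrier, and label it with one of them, uniformly and independently at random. Label each original vertex by itself. By Sperner's lemma, some facet receives all labels.

Fix a facet $G$. It has fewer than $j$ original vertices, and hence $m\ge|I|-j+1$ new ones. Form a multigraph on $I$ with one edge for each new vertex of $G$, joining its two possible labels, and one loop for each original vertex of $G$. A labeling of $G$ by all of $I$ matches the edges bijectively with incident vertices. If such a matching exists, then every component has exactly one cycle. A component admits at most two matchings, and only one if its cycle is a loop. So there are at most $2^{m/2}$ such labelings, and $G$ receives all labels with probability at most $2^{-m/2}$. Summing over $G$ gives the bound.
\end{proof}

Theorem~\ref{thm:lower} does not apply to subdivisions that are chosen separately for each complex.

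\begin{problem}
Is there a constant $c$ such that every triangulation of a convex $d$-polytope with $N$ facets has a shellable simplicial subdivision with at most $c^dN$ facets?
\end{problem}

\subsection{Star-shaped complexes with arbitrary kernel}

\begin{example}\label{ex:cone}
Furch's construction gives a triangulated $3$-ball $B\subset\R^3$ with a spanning edge knotted in any prescribed knot type, cf.\ \cite{Bing,Ziegler}. Choose a knot of bridge index at least $7$, and let $C$ be the cone over $B$ in $\R^4$. Then $C$ is a star-shaped PL ball, and the link of its apex in $\Sch C$ is $\Sch B$.

Suppose that $\Sch C$ is shellable. Then so is $\Sch B$. Since $2$-spheres are shellable, coning off the boundary of $\Sch B$ gives a shellable $3$-sphere. Every edge of $B$ is cut into four, so this sphere contains the chosen knot as a cycle with six edges. But Ehrenborg and Hachimori \cite{EH} proved that the bridge index of a knot in the $1$-skeleton of a shellable $3$-sphere is at most its number of edges. Hence $\Sch C$ is not shellable.
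\end{example}

A simplicial complex is \emph{non-evasive} if it is a point, or if it has a vertex whose link and deletion are both non-evasive. Cones are non-evasive, and non-evasive complexes are collapsible \cite{KSS}. The order of deletion in the next proof is a derived order in the sense of \cite{AB17,AB20}. What saves the extra subdivisions is that Lemma~\ref{lem:near} needs no general position, so that the pole can be placed at a star-center in every link.

\begin{theorem}\label{thm:ne}
If $C$ is a star-shaped polytopal complex in $\R^d$, then $\sd C$ is non-evasive.
\end{theorem}

\begin{proof}
We prove the following by induction on the dimension of the ambient space: \emph{if $\Sigma$ is a fan and $p\neq0$ satisfies $|\Sigma|+p\subset|\Sigma|$, then $\Delta(U(\Sigma,p))$ is non-evasive.} The theorem follows by placing a star-center at the origin and taking the fan over $C\times\{1\}$, with $p=(0,\dots,0,1)$. In that case $U$ consists of all nonzero cones.

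The hypothesis passes to $\Sigma/\tau$ and $p_\tau$ whenever $p_\tau\neq0$. Indeed, let $u\in\rint\tau$ and $z\in|\Sigma/\tau|$. For small $\varepsilon>0$ we have $u+\varepsilon z\in|\Sigma|$, and hence $u+\varepsilon(z+p)\in|\Sigma|$. This point lies in a cone containing $\tau$, so $z+p_\tau\in|\Sigma/\tau|$.

Since $p\in|\Sigma|$, exactly one critical cone $\tau_1$ has $\delta(\tau_1)=0$. Go through the critical cones $\tau$ by weakly decreasing $\delta$. For each of them, first delete the vertices $\sigma>\tau$ with $\mu(\sigma)=\tau$, in order of increasing dimension. Then delete $\tau$, unless $\tau=\tau_1$.

When such a $\sigma$ is deleted, $\tau$ is the only remaining element below it, by Lemma~\ref{lem:near}(b). So its link is a cone with apex $\tau$. When $\tau\ne\tau_1$ is deleted, nothing remains below it. By Lemma~\ref{lem:near}(b,c), its link is $\Delta(U(\Sigma/\tau,p_\tau))$, with $p_\tau\ne0$. This link is non-evasive by induction. At the end only the vertex $\tau_1$ is left.
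\end{proof}

\end{document}
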